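# Apparent Horizon Boundaries for the Einstein Constraint Equations Without a Smallness Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the maximal vacuum constraint equations on asymptotically Euclidean manifolds with apparent horizon boundary for transverse traceless tensors of arbitrary size. In every conformal class with positive Yamabe invariant, Maxwell's bound on the normal component of the tensor is replaced by a pointwise boundary condition that is conformally invariant, scale invariant, and satisfied on an open dense set. Existence can fail when this condition is violated at a single point, and uniqueness can fail on an open set of tensors that satisfy it. We also show that positivity of the Yamabe invariant is not necessary, which answers a question of Maxwell.

## 1. Introduction

One way to put black holes into initial data for general relativity is to cut them out. Following Thornburg [Th87], one works on an $n$-manifold $M$ with compact boundary and asks that the boundary be an apparent horizon. For a maximal slice of an isolated vacuum system, the unknowns are an asymptotically Euclidean metric $\hat g$ and a decaying symmetric tensor $\hat K$ with

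$$\hat R=|\hat K|^2,\qquad \operatorname{div}\hat K=0,\qquad \operatorname{tr}\hat K=0. \tag{1}$$

Let $\hat\nu$ be the unit normal pointing out of $M$ and let $\hat H=\operatorname{div}\hat\nu$. The null expansions of the boundary are $\hat\theta_\pm=\hat K(\hat\nu,\hat\nu)\mp\hat H$. As in [Ma05], we call $\partial M$ an apparent horizon if $\hat\theta_+=0$. It is then marginally trapped if also $\hat\theta_-\le0$.

The conformal method starts from a metric $g$ and a transverse traceless tensor $\sigma$, that is, a symmetric tensor with zero trace and divergence. Put

$$\kappa=\frac2{n-2},\qquad a=2\kappa+4,\qquad b=-\sigma(\nu,\nu).$$

Then $(\hat g,\hat K)=(\phi^{2\kappa}g,\phi^{-2}\sigma)$ solves (1) with $\hat\theta_+=0$ exactly when

$$\begin{aligned}
L\phi&:=-a\Delta\phi+R\phi=|\sigma|^2\phi^{1-a},\\
\mathcal B\phi&:=a\,\partial_\nu\phi+2H\phi=-2b\,\phi^{1-a/2}\quad\text{on }\partial M.
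\end{aligned}\tag{2}$$

We require $\phi>0$ and $\phi\to1$ at infinity. Since $\hat\theta_-=-2b\phi^{2-a}$, the physically relevant sign is $b\ge0$. This is also the difficult sign, because the singular boundary term then drives $\phi$ toward zero.

Maxwell [Ma05] solved (2) under two hypotheses. The first is positivity of the Yamabe invariant

$$\lambda_g=\inf_{0\not\equiv f\in C_c^\infty(M)}\frac{Q(f)}{\|f\|^2_{L^{2n/(n-2)}}},\qquad Q(f)=\int_M a|\nabla f|^2+Rf^2\,dV+2\int_{\partial M}Hf^2\,dA. \tag{3}$$

The second is that, in some conformal representative,

$$R=0\qquad\text{and}\qquad 0\le b\le -H. \tag{4}$$

He pointed out that (4) is not conformally invariant, and left open whether $\lambda_g>0$ is necessary. Condition (4) is a smallness condition: if $b\not\equiv0$, large multiples of $\sigma$ violate it in every representative.

The purpose of this paper is to show that generically no smallness is needed. Set $\gamma=n/(n-1)$. Every trace-free symmetric tensor satisfies

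$$|\sigma|^2\ge\gamma b^2 \tag{5}$$

on $\partial M$, with equality exactly where $\sigma=-\gamma b(\nu\otimes\nu-g/n)$. We call the points of equality *radial points*. Let $Z$ be the set of radial points in the closure of $\{b>0\}$, and let $Y$ be the tangential part of the vector field dual to $\sigma(\nu,\cdot)$. We say that $\sigma$ is *admissible* if $Z$ is empty, or if $g$ and $\sigma$ are smooth near $\partial M$ and

$$b>0\quad\text{and}\quad \operatorname{div}_{\partial M}Y<0\qquad\text{at each point of }Z. \tag{6}$$

Since $Y$ vanishes at radial points, neither $Z$ nor (6) is affected by a conformal change or by multiplying $\sigma$ by a positive constant.

Our main result, Theorem 4.5, shows that (2) is solvable whenever $\lambda_g>0$ and $\sigma$ is admissible. There is no restriction on the size of $\sigma$ or on the size or sign of $b$. The theorem also describes, for every $\sigma$, the set of solvable multiples $t\sigma$ in terms of a threshold, and it recovers Maxwell's theorem. In Section 5 we prove that tensors with no radial points are open and dense, even among those with any prescribed $b$. Condition (6) serves to include symmetric examples, such as Bowen–York tensors with arbitrarily large linear momentum.

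The idea of the proof is seen most easily in the variable $w=\phi^{a/2}$, for which (2) reads

$$\begin{aligned}
\mathcal E(w)+Rw^2&=|\sigma|^2,\qquad\text{where }\ \mathcal E(w):=-2w\Delta w+\gamma|\nabla w|^2,\\
\partial_\nu w+Hw&=-b\quad\text{on }\partial M.
\end{aligned}\tag{7}$$

Where $w$ is small, the boundary condition asks a subsolution to have inward slope at least $b$. The interior equation permits a slope up to $\gamma^{-1/2}|\sigma|$. The constant here is the same as in (5), so away from radial points there is room for a subsolution concentrated in a thin boundary layer. At radial points the room is found at the next order, using the momentum constraint and (6).

Section 6 shows that the hypothesis cannot be dropped even at one point. On the exterior of a Euclidean ball we give a tensor that violates (6) at exactly one point and whose large multiples admit no solution. We also find an open set of admissible tensors with at least two solutions each. Thus the conformal method reaches all admissible data but does not give a one-to-one parameterization. In Section 7 we construct solutions of (1) with $\hat\theta_+=0$ and $\hat\theta_-<0$ whose Yamabe invariant is zero or negative.

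To our knowledge, all earlier existence theorems for (2) that allow $b>0$ restrict its size. Dain [Da04] treats a boundary condition with the favourable sign. Dain, Jaramillo and Krishnan [DJK05] use (4), and they also record the question about $\lambda_g$. Holst and Tsogtgerel [HT13] develop a general theory on compact manifolds, with smallness assumptions when the sign is unfavourable. The constructions with non-constant mean curvature in [GN14] and [HM15] prescribe $\hat\theta_-$ and have smallness assumptions of their own.

For spherically symmetric data in dimension three, Jaramillo, Ansorg and Limousin [JAL07] found a largest value of $b$ and a range of $b$ with two solutions. Section 6 extends these two phenomena beyond spherical symmetry, while Theorem 4.5 shows that the first disappears under a generic perturbation.

We do not compute the threshold for general inadmissible tensors, nor do we determine which conformal classes with $\lambda_g<0$ occur.

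### 1.1 Notation

Throughout, $n\ge3$, $p>n/2$ and $2-n<\delta<0$. Whenever radial points or admissibility are mentioned we assume $p>n$, so that $g$ is $C^1$ and $\sigma$ is continuous. Our signs are those of [Ma05], where the mean curvature is normalized as $h=H/(n-1)$. The exterior of the Euclidean unit ball has $H=-(n-1)$. We identify vectors and covectors using $g$. Functions in $C_c^\infty(M)$ need not vanish on $\partial M$.

## 2. Linear Theory on Asymptotically Euclidean Manifolds

Let $M$ be a smooth connected manifold with nonempty compact boundary. We assume that outside a compact set it consists of finitely many ends, each identified with the exterior of a ball in $\mathbb R^n$. The space $W^{j,p}_\delta$ consists of the $u\in W^{j,p}_{\rm loc}(M)$ with $|x|^{|\beta|-\delta-n/p}\partial^\beta u\in L^p$ on each end for $|\beta|\le j$.

We always assume that $g$ is asymptotically Euclidean of class $W^{2,p}_\delta$. This means that $g\in W^{2,p}_{\rm loc}$, and that on each end $g$ differs from the Euclidean metric by an element of $W^{2,p}_\delta$. We write $\mathcal T$ for the Banach space of transverse traceless tensors in $W^{1,p}_{\delta-1}$. For $\sigma\in\mathcal T$ we have $R,|\sigma|^2\in L^p_{\delta-2}$ and $H,b\in W^{1-1/p,p}(\partial M)$.

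We use the following three results of Maxwell.

**Proposition 2.1** ([Ma05, Proposition 3.1 and Lemmas 3.2–3.4]). *Let $V\in L^p_{\delta-2}$, let $\mu\in W^{1-1/p,p}(\partial M)$, and put $\mathcal P=(-a\Delta+V,\ a\partial_\nu+\mu)$.*

1. *The map $\mathcal P:W^{2,p}_\delta\to L^p_{\delta-2}\times W^{1-1/p,p}(\partial M)$ is Fredholm of index zero, and is an isomorphism if $V,\mu\ge0$. Its kernel lies in $W^{2,p}_{\delta'}$ for all $\delta'\in(2-n,0)$.*
2. *(Weak maximum principle.) If $V,\mu\ge0$, $u\in W^{2,p}_{\rm loc}$, $\mathcal Pu\le0$ and $\max(u,0)\to0$ at infinity, then $u\le0$.*
3. *(Strong maximum principle.) If $u\in W^{2,p}_{\rm loc}$, $u\ge0$ and $\mathcal Pu\ge0$, then either $u\equiv0$ or $u>0$ on all of $M$, including $\partial M$.*

**Proposition 2.2** ([Ma05, Proposition 4.1]). *The following are equivalent.*

1. *$\lambda_g>0$.*
2. *For some positive $\psi\in1+W^{2,p}_\delta$, the metric $\psi^{2\kappa}g$ has $R=0$ and $H=0$.*
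3. *The operator $\mathcal P_\vartheta=(-a\Delta+\vartheta R,\ a\partial_\nu+2\vartheta H)$ is an isomorphism for every $\vartheta\in[0,1]$.*

Let $\mathbb LX=\frac12\mathcal L_Xg-\frac1n(\operatorname{div}X)g$.

**Proposition 2.3** ([Ma05, Proposition 5.3 and Theorem 6.4]). *If $p>n$, then $X\mapsto(\operatorname{div}\mathbb LX,\ \mathbb LX(\nu,\cdot))$ is an isomorphism from $W^{2,p}_\delta$ onto $L^p_{\delta-2}\times W^{1-1/p,p}(\partial M)$.*

## 3. Barriers With Arbitrary Limits at Infinity

A *solution* of (2) always means a positive solution in $1+W^{2,p}_\delta$. Barriers are allowed other limits. A *subsolution* is a positive function $\phi\in\phi(\infty)+W^{2,p}_\delta$, where $\phi(\infty)>0$ is a constant, that satisfies (2) with $\le$ in both lines. A *supersolution* satisfies (2) with $\ge$. Geometrically, a supersolution gives data with $\hat R\ge|\hat K|^2$ and $\hat\theta_+\le0$.

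We will use three transformation rules, each of which holds equally for supersolutions.

- If $\psi\in1+W^{2,p}_\delta$ is positive, then $\phi$ is a subsolution for $(g,\sigma)$ if and only if $\phi/\psi$ is one for $(\psi^{2\kappa}g,\psi^{-2}\sigma)$.
- If $t>0$, then $\phi$ is a subsolution for $\sigma$ if and only if $t^{2/a}\phi$ is one for $t\sigma$.
- The function $\phi$ is a subsolution if and only if $w=\phi^{a/2}$ satisfies (7) with $\le$.

The last rule follows from $\gamma=2-4/a$, which gives

$$\phi^{a-1}L\phi=\mathcal E(w)+Rw^2,\qquad \phi^{a/2-1}\mathcal B\phi=2(\partial_\nu w+Hw).$$

The next statement is a small variation on the barrier method of [Is95] and [Ma05]. Barriers with different limits also appear in [HM15].

**Proposition 3.1.** *Suppose $\phi_-\le\phi_+$ are a subsolution and a supersolution with $\phi_-(\infty)\le1\le\phi_+(\infty)$. Then (2) has a solution between them.*

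*Proof:* When both limits equal $1$, this is [Ma05, Proposition 3.5] applied to $\phi-1$. We reduce to that case. Put $V=|R|+C|\sigma|^2$ and $\mu=2|H|+C|b|$. For large $C$ the functions

$$F(y)=(V-R)y+|\sigma|^2y^{1-a},\qquad G(y)=(\mu-2H)y-2by^{1-a/2}$$

are nondecreasing in $y\in[\inf\phi_-,\sup\phi_+]$. Let $\tilde\phi_\pm\in1+W^{2,p}_\delta$ solve $\mathcal P\tilde\phi_\pm=(F(\phi_\pm),G(\phi_\pm))$. The weak maximum principle gives

$$\phi_-\le\tilde\phi_-\le\tilde\phi_+\le\phi_+.$$

By monotonicity of $F$ and $G$, the function $\tilde\phi_-$ is a subsolution and $\tilde\phi_+$ is a supersolution. Both have limit $1$. $\square$

For non-existence we need a version of the classical sweeping principle.

**Lemma 3.2.** *Let $\phi_-$ be a subsolution. Let $\phi_s$, for $s$ in an interval, be supersolutions that depend continuously on $s$ in the uniform norm and satisfy $\phi_s(\infty)>\phi_-(\infty)$. If $\phi_-\le\phi_s$ for one $s$, then this holds for all $s$.*

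*Proof:* The set of such $s$ is closed. If $u=\phi_s-\phi_-\ge0$, then $\mathcal Pu\ge0$ with $V$ and $\mu$ chosen as in the previous proof. Since $u$ has a positive limit, the strong maximum principle gives $\inf u>0$. So the set is also open. $\square$

## 4. Solving the Lichnerowicz Equation for Large Data

We begin with the profile of the boundary layer.

**Lemma 4.1.** *For each $\ell>0$ there is a nonnegative $\eta\in C^2([0,\infty))$, vanishing on $[\ell,\infty)$, such that*

$$\eta(0)=\eta''(0)=0,\qquad\eta'(0)=1,\qquad|\eta'|\le1,\qquad-2\eta\eta''+\gamma(\eta')^2\le\gamma.$$

*Proof:* These conditions are preserved by $\eta\mapsto c\,\eta(\cdot/c)$, so it is enough to find one example with compact support. Let $\chi(y)$ be nondecreasing on $[0,1]$, smooth on $(0,1]$, equal to $y^{3/2}$ near $0$ and equal to $1$ near $1$. Let $\eta$ rise from $0$ to $1$ according to $(\eta')^2=1-\eta^\gamma$, fall back to $0$ according to $(\eta')^2=\chi(\eta)(1-\eta^\gamma)$, and vanish afterwards. Both stages take finite time.

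On a stage where $(\eta')^2=P(\eta)$ we have $\eta''=P'(\eta)/2$. This tends to $-\gamma/2$ from both sides at the top. Since $\gamma>1$, it tends to $0$ at both ends. Also $\eta'\to0$ at the right end. So $\eta$ is $C^2$ and $\eta''(0)=0$.

Finally, $-2\eta\eta''+\gamma(\eta')^2=\gamma P-\eta P'$. This equals $\gamma$ on the first stage and $\gamma\chi-\eta\chi'(1-\eta^\gamma)\le\gamma$ on the second. $\square$

Next we record what the momentum constraint says at a radial point. Suppose $g$ and $\sigma$ are smooth near $\partial M$, and let $x$ be the distance to $\partial M$. Extend $\nu=-\nabla x$, $b$ and $Y$ using the level sets of $x$, so that $\sigma(\nu,\cdot)=-b\nu+Y$. Taking the divergence gives

$$\partial_xb-Hb+\operatorname{div}_{\partial M}Y=\langle\sigma,\nabla\nu\rangle\quad\text{on }\partial M.$$

At a radial point the tangential part of $\sigma$ is $b/(n-1)$ times the induced metric, so the right side is $Hb/(n-1)$. Hence

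$$\partial_xb=\gamma Hb-\operatorname{div}_{\partial M}Y\qquad\text{at radial points.}\tag{8}$$

The following proposition is the main step. It makes no assumption on $\lambda_g$.

**Proposition 4.2.** *If $\sigma\in\mathcal T$ is admissible, then (2) has subsolutions with arbitrarily small supremum.*

*Proof:* **Step 1: we may assume $R\le0$ and $H=0$.** Let $u\in W^{2,p}_\delta$ solve $\Delta u=0$ and $a\partial_\nu u=-2H$. Then $\mathcal Be^u=0$, so after a conformal change $H=0$.

Now choose $V\in L^p_{\delta-2}$ with $V\ge\max(R,0)$, smooth near $\partial M$ if $g$ is. Let $\psi\in1+W^{2,p}_\delta$ solve $-a\Delta\psi+V\psi=0$ and $\partial_\nu\psi=0$. The two maximum principles give $\psi>0$. Moreover $L\psi=(R-V)\psi\le0$ and $\mathcal B\psi=0$, so $\psi^{2\kappa}g$ has $R\le0$ and $H=0$. By elliptic regularity, both conformal changes preserve smoothness near $\partial M$.

It now suffices to find arbitrarily small positive $C^2$ functions $w$, constant outside a compact set, with

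$$\mathcal E(w)\le|\sigma|^2\ \text{ on }M,\qquad\partial_\nu w\le-b\ \text{ on }\partial M.\tag{9}$$

**Step 2: the slope.** Fix a smooth collar with coordinates $(y,x)\in\partial M\times[0,x_0]$. If $Z\ne\emptyset$, take Gaussian coordinates, so that $|\nabla x|=1$. In either case $|\nabla x|$ and $\Delta x$ are continuous. We claim there is a smooth $\beta\ge0$ on $\partial M$ with

$$\beta|\nabla x|\ge b,\qquad\beta=b\ \text{ near }Z,\qquad\gamma\beta^2|\nabla x|^2<|\sigma|^2\ \text{ on }\operatorname{supp}\beta\setminus Z.\tag{10}$$

Let $S$ be the closure of $\{b>0\}$. We make the following local choices.

- On $\partial M\setminus S$, take the function $0$.
- Near a point of $S\setminus Z$, take a constant $c>0$ with $b<c|\nabla x|<\gamma^{-1/2}|\sigma|$, on a neighbourhood that misses $Z$. This is possible because (5) is strict at that point.
- If $Z\neq\emptyset$, take the function $b$ on the open set $\{b>0\}$, which contains $Z$ by (6).

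Combine these with a partition of unity. The first two conditions in (10) are immediate. At a point of $\operatorname{supp}\beta\setminus Z$ we have $\sigma\ne0$, and every local choice defined there satisfies the strict inequality. So their convex combination does too.

If $Z\ne\emptyset$, then (6), (8) and $H=0$ give $\partial_xb>0$ on the compact set $Z$. Fix $m>0$ with

$$2mb<\partial_xb\quad\text{on }Z.\tag{11}$$

If $Z=\emptyset$, put $m=0$.

**Step 3: the layer.** For $\ell<x_0$ take $\eta$ from Lemma 4.1 and set

$$\alpha=\beta(y)(1+mx),\qquad f=\alpha\,\eta(x).$$

Then $f$ is a nonnegative $C^2$ function supported in $E=\operatorname{supp}\beta\times[0,\ell]$. Direct computation gives

$$\Delta f=\alpha\eta''|\nabla x|^2+\eta'\big(2\langle\nabla\alpha,\nabla x\rangle+\alpha\Delta x\big)+\eta\Delta\alpha\tag{12}$$

and

$$\mathcal E(f)=\alpha^2|\nabla x|^2\big({-2}\eta\eta''+\gamma(\eta')^2\big)+\eta\eta'\big((2\gamma-4)\alpha\langle\nabla\alpha,\nabla x\rangle-2\alpha^2\Delta x\big)+\eta^2\mathcal E(\alpha).$$

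Since $|\eta'|\le1$ and $0\le\eta\le x$, we obtain

$$\mathcal E(f)\le\gamma\beta^2|\nabla x|^2+Cx.\tag{13}$$

Here and below, $C$ is independent of $\ell$.

If $Z\ne\emptyset$ we need a finer estimate. In that case $\langle\nabla\alpha,\nabla x\rangle=m\beta$, and $\Delta x=O(x)$ because $H=0$. The first two terms of $\mathcal E(f)$ contribute at most $2\gamma m\beta^2x$ and $(4-2\gamma)m\beta^2x$ at first order in $x$. Therefore

$$\mathcal E(f)\le\gamma\beta^2+4m\beta^2x+Cx^2.$$

For $y$ near $Z$, inequality (5) on the level sets of $x$ gives

$$|\sigma|^2\ge\gamma\,b(y,x)^2\ge\gamma\beta^2+2\gamma\beta\,\partial_xb(y,0)\,x-Cx^2.$$

By (11), there are a neighbourhood $U$ of $Z$ in $\partial M$ and an $x_1>0$, both independent of $\ell$, such that $\mathcal E(f)<|\sigma|^2$ on $U\times(0,x_1]$. If $Z=\emptyset$, let $U=\emptyset$.

On the compact set $\operatorname{supp}\beta\setminus U$, the strict inequality in (10) has a uniform margin. We apply (13) over that set, and also along $x=0$. It follows that for all small $\ell$,

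$$\mathcal E(f)<|\sigma|^2\quad\text{on }E\setminus Z.\tag{14}$$

On $Z$ itself, (12) and $\eta''(0)=0$ give

$$\mathcal E(f)=\gamma b^2=|\sigma|^2,\qquad\Delta f=2mb>0.\tag{15}$$

**Step 4: lifting off zero.** Let $w=f+\epsilon$ with $\epsilon>0$. Then

$$\mathcal E(w)=\mathcal E(f)-2\epsilon\Delta f.$$

Outside $E$ this vanishes. At points of $E$ where $\Delta f\ge0$, it is at most $|\sigma|^2$ by (14) and (15). The set $E\cap\{\Delta f\le0\}$ is compact and misses $Z$. So (14) has a uniform margin there, and $\mathcal E(w)\le|\sigma|^2$ once $\epsilon$ is small.

On the boundary, $\partial_\nu w=-\beta|\nabla x|\le-b$. This proves (9). Finally, $\epsilon\le w\le\epsilon+C\ell$. $\square$

**Corollary 4.3.** *Let $\sigma\in\mathcal T$ be admissible, with $\lambda_g$ of any sign. Then (2) is solvable if and only if it has a supersolution $\phi_+$ with $\phi_+(\infty)\ge1$. In that case there is a solution $\phi\le\phi_+$.*

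*Proof:* A solution is such a supersolution. Conversely, Proposition 4.2 gives a subsolution below $\min(1,\inf\phi_+)$, and Proposition 3.1 applies. $\square$

**Lemma 4.4.** *Suppose $\lambda_g>0$ and $\sigma\in\mathcal T$. Then subsolutions exist, and every subsolution with $\phi_-(\infty)\le1$ lies below a solution.*

*Proof:* By Proposition 2.2 we may assume $R=0$ and $H=0$. Let $v\in W^{2,p}_\delta$ solve $-a\Delta v=|\sigma|^2$ and $a\partial_\nu v=2|b|$. For every constant $\Lambda\ge1+\sup|v|$, the function $\Lambda-v$ is a subsolution and $\Lambda+v$ is a supersolution. Take $\Lambda$ large and apply Proposition 3.1 to $\phi_-$ and $\Lambda+v$. $\square$

We can now prove the main result. Only part 1 requires $p>n$.

**Theorem 4.5.** *Suppose $\lambda_g>0$ and $\sigma\in\mathcal T$. There is a conformally invariant number $t_*(\sigma)\in(0,\infty]$ such that (2), with $t\sigma$ in place of $\sigma$, has a solution for $0<t<t_*$ and has none for $t>t_*$. Moreover:*

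1. *If $\sigma$ is admissible, then $t_*(\sigma)=\infty$.*
2. *If (4) holds, then $t_*(\sigma)>1$.*

*In both cases (2) has a solution $\phi$. The metric $\hat g=\phi^{2\kappa}g$ is of class $W^{2,p}_\delta$, the tensor $\hat K=\phi^{-2}\sigma$ lies in $W^{1,p}_{\delta-1}$, and they solve (1) with $\hat\theta_+=0$. The boundary is marginally trapped if $b\ge0$.*

*Proof:* Let $c_*$ be the infimum of $\phi_-(\infty)$ over all subsolutions for $\sigma$. It is conformally invariant, and it is finite by Lemma 4.4. Put $t_*=c_*^{-a/2}$.

If $t<t_*$, choose a subsolution with $\phi_-(\infty)<t^{-2/a}$. Then $t^{2/a}\phi_-$ is a subsolution for $t\sigma$ with limit less than $1$, and Lemma 4.4 gives a solution. Conversely, if $\phi$ is a solution for $t\sigma$, then $t^{-2/a}\phi$ is a subsolution for $\sigma$. Hence $c_*\le t^{-2/a}$, that is, $t\le t_*$.

If $\sigma$ is admissible, then $c_*=0$ by Proposition 4.2. This proves part 1.

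Now assume (4). If $\sigma\equiv0$, every positive constant is a subsolution and $c_*=0$. Otherwise let $v\in W^{2,p}_\delta$ solve $-a\Delta v=|\sigma|^2$ and $\partial_\nu v=0$. The maximum principles give $v_0:=\min_{\partial M}v>0$. Put $\phi_-=1+\epsilon(v-v_0)$. For small $\epsilon>0$ we have $\phi_->0$ and

$$L\phi_-=\epsilon|\sigma|^2\le|\sigma|^2\phi_-^{1-a}.$$

On $\partial M$ we have $\phi_-\ge1$, so

$$\mathcal B\phi_-=2H\phi_-\le2H\le-2b\le-2b\phi_-^{1-a/2}.$$

Thus $c_*\le1-\epsilon v_0<1$, which proves part 2. The remaining assertions follow from the derivation of (2). $\square$

**Remark.** Part 1 cannot be obtained from (4) by a better choice of conformal representative. Suppose $b\ge0$ and $b\not\equiv0$, and normalize $R=0$ and $H=0$. If $t\sigma$ satisfies (4) after a conformal change by $\psi$, then $\Delta\psi=0$ and $a\partial_\nu\psi\le-2tb\psi^{1-a/2}$. The weak maximum principle gives first $\psi\le1$ and then $0<\psi\le1-tv$, where $v>0$ is the decaying harmonic function with $a\partial_\nu v=2b$. Hence $t<1/\max v$.

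## 5. Constructing Admissible Tensors

In this section and the next two we take $p>n$. Proposition 2.3 lets us prescribe $b$ and $Y$, and radial points can occur only at zeros of $Y$. The topology of $\partial M$ may force such zeros, so we also need some control of the purely tangential components of $\sigma$.

**Lemma 5.1.** *Let $E\subset\partial M$ be a compact set near which the tangent bundle of $\partial M$ is trivial. There is a $\tau\in\mathcal T$ with $\tau(\nu,\cdot)=0$ on $\partial M$ and with no radial points in $E$. If $g$ is smooth, so is $\tau$.*

*Proof:* Let $x$ be a smooth collar coordinate. Near $E$, choose orthonormal fields $e_1,e_2$ that are tangent to the level sets of $x$ and as regular as $g$. Put

$$T=\zeta\,(e_1\otimes e_1-e_2\otimes e_2),$$

where $\zeta$ is a cutoff function equal to $1$ on $E$. Since $T(\nabla x,\cdot)=0$, we have

$$\operatorname{div}\big(\cos(jx)\,T\big)=\cos(jx)\operatorname{div}T.$$

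The right side tends weakly to zero in $L^p_{\delta-2}$ as $j\to\infty$.

Let $X_j$ solve $\operatorname{div}\mathbb LX_j=\cos(jx)\operatorname{div}T$ with $\mathbb LX_j(\nu,\cdot)=0$. By Proposition 2.3, $X_j\to0$ weakly in $W^{2,p}_\delta$. Since $p>n$, compact embedding shows that $\mathbb LX_j\to0$ uniformly on $\partial M$.

For large $j$, the tensor $\tau=\cos(jx)T-\mathbb LX_j$ therefore lies in $\mathcal T$, satisfies $\tau(\nu,\cdot)=0$, and is nowhere zero on $E$. A nonzero tensor with $\tau(\nu,\nu)=0$ is not radial. Smoothness follows from elliptic regularity. $\square$

**Theorem 5.2.** *For every $b\in W^{1-1/p,p}(\partial M)$, the affine space $\mathcal T_b=\{\sigma\in\mathcal T:\sigma(\nu,\nu)=-b\}$ is nonempty. The tensors with no radial points are open and dense in each $\mathcal T_b$, and also in $\mathcal T$. In particular, if $\lambda_g>0$, then (2) is solvable on an open dense subset of each of these spaces.*

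*Proof:* Proposition 2.3 shows that $\mathcal T_b$ is nonempty. Strict inequality in (5) on the compact set $\partial M$ is an open condition, because $W^{1,p}$ embeds in $C^0$.

For density, let $\sigma\in\mathcal T_b$. Approximate $Y$ in $W^{1-1/p,p}$ by a smooth tangent field $Y'$ with nondegenerate zeros, and let $E$ be its finite zero set. Solve $\operatorname{div}\mathbb LX=0$ with $\mathbb LX(\nu,\cdot)=Y'-Y$. Then $\sigma'=\sigma+\mathbb LX$ lies in $\mathcal T_b$ and is close to $\sigma$.

Take $\tau$ from Lemma 5.1. For every $s$, the radial points of $\sigma'+s\tau\in\mathcal T_b$ lie in $E$. The radial tensors at a point form a linear space, so each point of $E$ is radial for at most one $s$. Any other small value of $s$ gives the required approximation. The last assertion follows from Theorem 4.5. $\square$

**Remark.** On the exterior of the unit ball in $\mathbb R^3$, an axisymmetric tensor is radial at both poles, so (6) is needed for such data. Here $\lambda_g>0$, since the factor $1+1/r$ gives $R=0$ and $H=0$. With $e=\partial_r$, the Bowen–York tensor [BY80] of momentum $P$ and spin $J$ is

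$$\sigma=\frac3{2r^2}\big(P\otimes e+e\otimes P-\langle P,e\rangle(g-e\otimes e)\big)+\frac3{r^3}\big((J\times e)\otimes e+e\otimes(J\times e)\big).$$

On the unit sphere, $b=-3\langle P,e\rangle$ and $Y=-\frac32P^\top-3J\times e$. So $\operatorname{div}_{\partial M}Y=-b$, and (6) holds wherever $b>0$. On the circle $b=0$ we have $Y=-\frac32P-3J\times e$, which is nonzero if $\langle P,J\rangle\ne0$ or $|P|>2|J|$. For all such $P$ and $J$, however large, (2) is solvable. In this example $b$ changes sign, and so does $\hat\theta_-$.

## 6. Non-Existence and Non-Uniqueness

Let $M_z=\mathbb R^n\setminus B_1(z)$ with the Euclidean metric, where $\epsilon=|z|\le1/2$. The conformal factor $1+|x-z|^{2-n}$ shows that $\lambda_g>0$. Write $r=|x|$ and $k=n-1$, and consider the transverse traceless tensor

$$\sigma_0=-\gamma r^{-n}(dr\otimes dr-g/n),\qquad|\sigma_0|^2=\gamma r^{-2n}.$$

On the boundary put

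$$c=-\partial_\nu r=\frac{r^2+1-\epsilon^2}{2r}\ge\sqrt{1-\epsilon^2}.$$

Then $b=\gamma r^{-n}(c^2-1/n)>0$. The radial points are those with $c=1$, and at these points (8) gives $\operatorname{div}_{\partial M}Y=nb(1/r-1)$.

If $z\ne0$ there are two radial points. Condition (6) holds at the one with $r=1+\epsilon$ and fails at the one with $r=1-\epsilon$. If $z=0$, every point is radial and $\operatorname{div}_{\partial M}Y=0$.

Our barriers come from the maximal slices of the Schwarzschild spacetime [E+73]. For $A\ge0$ let

$$P_A(y)=1+k^2\big(y^2-A^{2-\gamma}y^\gamma\big).$$

Then $P_A<1$ on $(0,A)$ and $P_A>1$ on $(A,\infty)$, and

$$\min_{y\ge0}P_A=1-k^2A^2\,\frac{n-2}n\Big(\frac\gamma2\Big)^{2/(2-\gamma)}.$$

Put $A_0=n/(k(n-2))$. For $A=A_0$ the subtracted term equals $243/256$ if $n=3$, and is at most $2(2/3)^2<1$ if $n\ge4$. So we can fix $A_1>A_0$ such that $P_A>0$ for all $A\le A_1$.

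For such $A$, let $W=W_A$ solve $W'=\sqrt{P_A(W)}$ with $W(0)=0$. For a constant $s_0$, put $w=r^{-k}W(\log r+s_0)$. Where $w>0$, using $2W''=P_A'(W)$, we find

$$r^{2n}\mathcal E(w)=-2WW''+\gamma(W')^2+k(n-2)W^2=\gamma.$$

So $w$ solves the interior equation in (7) for $\sigma_0$.

For large $W$ we have $(\log W)'=k+O(W^{\gamma-2})$, and $k(2-\gamma)=n-2$. Hence $e^{-ks}W(s)$ has a limit $C_A>0$, and $w-w(\infty)=O(r^{2-n})$ with the corresponding decay of derivatives. In particular $w\in w(\infty)+W^{2,p}_\delta$ whenever $w>0$ on $M_z$.

Since $\partial_rw=r^{-n}(W'-kW)$, the error in the boundary condition is

$$D:=r^n(\partial_\nu w+Hw+b)=c(1-W')+k(c-r)W-(1-c)(\gamma+\gamma c-1).\tag{16}$$

**Theorem 6.1.** *If $|z|$ is sufficiently small, then $t_*(\sigma_0)<\infty$ on $M_z$. Thus part 1 of Theorem 4.5 becomes false if (6) is allowed to fail at one point, or if $\operatorname{div}_{\partial M}Y<0$ is weakened to $\operatorname{div}_{\partial M}Y\le0$.*

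*Proof:* Take $W=W_{A_1}$, and fix $d_0<d_1$ with $A_0<W(d_0)<W(d_1)<A_1$. Put $r_0=1-\epsilon$ and $\xi=\log(r/r_0)$, so that $\xi\ge0$ on $M_z$. Define

$$w_d=r^{-k}W(\xi+d),\qquad\phi_d=w_d^{2/a},\qquad0<d\le d_0.$$

Note that $w_d(\infty)>C_{A_1}$.

We first show that every $\phi_d$ is a supersolution when $\epsilon$ is small. On the boundary we have $r-r_0\le r\xi$, and hence

$$0\le1-c=\frac{(r-r_0)(1+\epsilon-r)}{2r}\le\epsilon\xi,\qquad c-r=\epsilon-(1-c)-(r-r_0)\ge\epsilon-2\xi.$$

Also $\gamma+\gamma c-1\le2\gamma-1\le k$, because $n\ge3$. With $s=\xi+d$, formula (16) gives

$$D\ge c\big(1-W'(s)\big)+k\epsilon\big(W(s)-\xi\big)-2k\xi W(s).\tag{17}$$

As $s\to0$,

$$1-W'(s)=\tfrac12k^2A_1^{2-\gamma}s^\gamma(1+o(1)),\qquad W(s)=s+O(s^{1+\gamma}).$$

Since $0\le\xi\le s$, the last two terms of (17) are together at least $-Cs^2$. Since $\gamma<2$, there is an $s_1\in(0,d_1)$, independent of $\epsilon$ and $d$, such that $D>0$ for $0<s\le s_1$.

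On $[s_1,d_1]$ the function $1-W'$ has a positive lower bound. The last two terms of (17) are $O(\epsilon)$ there, because $\xi=O(\epsilon)$ on the boundary. For small $\epsilon$ we also have $s\le d_1$ on the boundary. So $D>0$ in all cases.

Next we show that $\phi_{d_0}+\Lambda\psi$, with $\psi=r^{2-n}$, is a supersolution for every $\Lambda\ge0$. The interior inequality holds because $\psi$ is positive and harmonic. By convexity,

$$-2b(\phi_{d_0}+\Lambda\psi)^{1-a/2}\le-2b\phi_{d_0}^{1-a/2}+(a-2)\,b\,w_{d_0}^{-1}\Lambda\psi.$$

So the boundary inequality follows if $\mathcal B\psi\ge(a-2)\,b\,w_{d_0}^{-1}\psi$. For $\epsilon=0$ this reads $2k\ge(a-2)/W(d_0)$, which holds strictly because $W(d_0)>A_0$. It therefore holds for small $\epsilon$.

Now suppose $\phi_-$ is a subsolution for $\sigma_0$ with $\phi_-(\infty)\le C_{A_1}^{2/a}$. Then $\phi_-<\phi_{d_0}$ outside a compact set, so $\phi_-\le\phi_{d_0}+\Lambda\psi$ for large $\Lambda$. Apply Lemma 3.2, first decreasing $\Lambda$ to $0$ and then decreasing $d$. We get $\phi_-\le\phi_d$ for all $d\in(0,d_0]$.

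At a boundary point with $r=r_0$ we have $\phi_d\to0$ as $d\to0$. This contradicts $\phi_->0$. Hence $t_*(\sigma_0)\le1/C_{A_1}$. $\square$

**Theorem 6.2.** *On $M_0$ there is a nonempty open subset of $\mathcal T$, consisting of tensors with $b>0$ and no radial points, on which (2) has at least two solutions. The two resulting horizons have different areas.*

*Proof:* For $A\le A_1$ and $y\ge0$, let $w_{A,y}=r^{-k}W_A(\log r+d)$, where $W_A(d)=y$. Its boundary value is $y$, and (16) reduces to $D=1-\sqrt{P_A(y)}$. So it gives a supersolution for $\sigma_0$ if $0<y<A$ and a subsolution if $y>A$. In each case the boundary inequality is strict.

From $\log r=\int_y^WP_A^{-1/2}$ we obtain

$$\frac1k\log\frac{w_{A,y}(\infty)}{w_{0,0}(\infty)}=\int_0^yP_0^{-1/2}\,du-\int_y^\infty\big(P_A^{-1/2}-P_0^{-1/2}\big)\,du.\tag{18}$$

The first integral lies in $[0,y]$. The second integrand is nonnegative, is at most $CA^{2-\gamma}(1+u)^{\gamma-3}$, and is at least $C^{-1}A^{2-\gamma}$ on $[1,2]$.

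Since $2-\gamma<1$, the right side of (18) is negative for $y=2A$ and small $A$. Fix such an $A$. The right side also tends to zero as both parameters tend to zero. So we can choose $A'\in(0,A)$ and $t>0$ with

$$w_{A,2A}(\infty)<1/t<w_{A',A'/2}(\infty).$$

Then $\phi_-=(tw_{A,2A})^{2/a}$ is a subsolution and $\phi_+=(tw_{A',A'/2})^{2/a}$ is a supersolution for $t\sigma_0$. They satisfy $\phi_-(\infty)<1<\phi_+(\infty)$, but $\phi_+<\phi_-$ on $\partial M$.

For $\sigma\in\mathcal T$ near $t\sigma_0$, let $v_\pm\in W^{2,p}_\delta$ solve

$$-a\Delta v_\pm=\big||\sigma|^2-t^2|\sigma_0|^2\big|\,\phi_\pm^{1-a},\qquad\partial_\nu v_\pm=0.$$

These functions are nonnegative and tend uniformly to zero as $\sigma\to t\sigma_0$. The functions $\phi_++v_+$ and $\phi_--v_-$ satisfy the interior supersolution and subsolution inequalities for $\sigma$. The strict boundary inequalities, and the strict ordering on $\partial M$, persist for $\sigma$ close to $t\sigma_0$.

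Suppose in addition that $\sigma$ has no radial points. By Theorem 5.2, such $\sigma$ form a nonempty open set. Corollary 4.3 gives a solution below $\phi_++v_+$, and Lemma 4.4 gives a solution above $\phi_--v_-$. The first is strictly smaller than the second on $\partial M$. $\square$

## 7. Solutions With Non-Positive Yamabe Invariant

In this section $g$ is smooth. By Corollary 4.3, it is enough to produce a supersolution for an admissible tensor. We use compactly supported tensors, obtained from the following result of Delay [De12].

*Let $\Omega$ be a relatively compact domain with smooth boundary in a smooth Riemannian manifold of dimension at least three. If a smooth one-form with compact support in $\Omega$ is $L^2$-orthogonal to the conformal Killing fields of $\Omega$, then it is the divergence of a smooth trace-free symmetric tensor vanishing outside $\Omega$.*

**Lemma 7.1.** *If $\partial M$ is not totally umbilic, there is a smooth compactly supported $\sigma\in\mathcal T$ with $b=1$ and no radial points.*

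*Proof:* Cut off the ends of $M$ along large spheres, and let $\Omega$ be the interior of what remains. Let $\mathcal K$ be the space of conformal Killing fields on $\Omega$. By the standard prolongation of the equation $\mathbb LX=0$, this space is finite dimensional, its elements extend smoothly to $\overline\Omega$, and each is determined by its 2-jet at any point of $\overline\Omega$.

Let $\zeta\ge0$ be a nonzero bump function on $\partial M$, supported in a coordinate disc that contains no umbilic points. We claim that

$$(X,X')\mapsto\int_{\partial M}\zeta\,\langle X^\top,X'^\top\rangle\,dA$$

is an inner product on $\mathcal K$. Suppose $X=f\nu$ on $\{\zeta>0\}$. The tangential part of $\mathbb LX=0$ says that $f$ times the second fundamental form is pure trace there, so $f=0$. The equation $\mathbb LX=0$ expresses the normal derivative of $X$ in terms of $X$ and its tangential derivatives. Hence $X$ vanishes to infinite order on $\{\zeta>0\}$, and $X\equiv0$. This proves the claim.

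Let $Y_0$ be a smooth tangent field on $\partial M$ with finitely many zeros. By the claim, there is an $X_0\in\mathcal K$ such that $Y=Y_0+\zeta X_0^\top$ satisfies

$$\int_{\partial M}\langle Y-\nu,X\rangle\,dA=0\quad\text{for all }X\in\mathcal K.\tag{19}$$

Proposition 2.3 gives a smooth $\sigma'\in\mathcal T$ with $\sigma'(\nu,\cdot)=Y-\nu$. Apply Lemma 5.1 to $E=\operatorname{supp}\zeta\cup\{Y_0=0\}$, which contains all zeros of $Y$. After adding a large multiple of $\tau$, we may assume $\sigma'$ has no radial points.

Let $\chi$ be a cutoff function that equals $1$ near $\partial M$ and has compact support in $\Omega\cup\partial M$. Then $\operatorname{div}(\chi\sigma')$ has compact support in $\Omega$. Integration by parts and (19) show that it is orthogonal to $\mathcal K$. Extend $g$ smoothly across $\partial M$, and let $\tau'$ be the tensor given by Delay's theorem. Then $\sigma=\chi\sigma'-\tau'$ is transverse traceless, has compact support, and agrees with $\sigma'$ on $\partial M$. $\square$

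**Lemma 7.2.** *Suppose $\lambda_g=0$, and let $\sigma\in\mathcal T$ be supported in a compact set $E$ and have $b>0$. For all large $t$ there is a smooth supersolution $\phi_+$ for $t\sigma$ with $\phi_+(\infty)=1$ and $L\phi_+=1$ on $E$.*

*Proof:* We first find the kernel of $(L,\mathcal B)$. By Propositions 2.1 and 2.2, some $\mathcal P_\vartheta$ has a nonzero kernel element $u$, and $u\in W^{2,p}_{\delta'}$ for all $\delta'\in(2-n,0)$. Thus $u$ and $|u|$ lie in $W^{1,2}_{1-n/2}$. On this space $Q$ is continuous, and it is nonnegative by density of $C_c^\infty(M)$. Integration by parts gives

$$0=(1-\vartheta)\,a\int_M|\nabla u|^2\,dV+\vartheta\,Q(u).$$

Hence $\vartheta=1$ and $Q(|u|)=Q(u)=0$.

So $|u|$ minimizes $Q$ and is a weak solution of $L|u|=0$, $\mathcal B|u|=0$. It is smooth by elliptic regularity and positive by the strong maximum principle. The same argument shows that no nonzero element of the kernel vanishes anywhere. The kernel is therefore spanned by one function $u>0$, and the range of $(L,\mathcal B)$ has codimension one.

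The pair $(0,1)$ is not in the range. Otherwise Green's identity with $u$ would give $\int_{\partial M}u\,dA=0$; there is no contribution from infinity, since we can take $\delta+\delta'<2-n$. Thus any pair can be moved into the range by adding a constant to its second entry.

Fix a nonnegative $F\in C_c^\infty(M)$ equal to $1$ on $E$. Applying the last observation to $(F-R,-2H)$, we get a smooth $\psi\in1+W^{2,p}_\delta$ and a constant $c_0$ with

$$L\psi=F,\qquad\mathcal B\psi=c_0.$$

Put $\phi_+=\psi+\Lambda u$, where $\Lambda$ is defined by $t^2=\Lambda^{a-3/2}$. For large $t$, the function $\phi_+$ is positive on $M$ and comparable to $\Lambda$ on $E$, which contains $\partial M$. Therefore

$$t^2|\sigma|^2\phi_+^{1-a}\le C\Lambda^{-1/2}\ \text{ on }E,\qquad-2tb\,\phi_+^{1-a/2}\le-C^{-1}\Lambda^{1/4}\ \text{ on }\partial M.$$

Since $L\phi_+=F$ and $\mathcal B\phi_+=c_0$, both supersolution inequalities hold for large $t$. $\square$

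**Theorem 7.3.** *Suppose $g$ is smooth and $\partial M$ is not totally umbilic.*

1. *If $\lambda_g=0$, then (1) has a smooth asymptotically Euclidean solution with $\hat g$ conformal to $g$, $\hat\theta_+=0$ and $\hat\theta_-<0$.*
2. *If $\lambda_g>0$, then $g$ can be changed inside a ball to a metric with $\lambda=0$, and also to a metric with $\lambda<0$, each of whose conformal classes contains such a solution.*

*In particular, for every $n\ge3$ the complement of a ball in $\mathbb R^n$ carries such solutions with $\lambda_{\hat g}=0$ and with $\lambda_{\hat g}<0$.*

*Proof:* Take $\sigma$ from Lemma 7.1. Part 1 follows from Lemma 7.2, Corollary 4.3 and elliptic regularity.

For part 2, choose a closed ball $U$ disjoint from $\operatorname{supp}\sigma$. The metric

$$dx_1^2+e^{2x_1}dx_2^2+e^{-2x_1}dx_3^2+dx_4^2+\dots+dx_n^2$$

on $\mathbb R^n$ has $R=-2$ and Euclidean volume form. Let $f_0\not\equiv0$ be smooth and supported in the unit cube, and put $f=f_0(x_1/j,e^{-2j}x_2,\dots,e^{-2j}x_n)$. Then $\int|\nabla f|^2\le Cj^{-2}\int f^2$, so $Q(f)<0$ for large $j$. Place an isometric copy of a neighbourhood of $\operatorname{supp}f$ inside $U$. This gives a smooth metric $g_1$ that equals $g$ outside $U$ and has $\lambda_{g_1}<0$.

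Let $g_s=(1-s)g+sg_1$. The tensor $\sigma$ is transverse traceless and admissible for every $g_s$. The set of $s\in[0,1]$ with $\lambda_{g_s}<0$ is open by (3). The set with $\lambda_{g_s}>0$ is open by condition 3 of Proposition 2.2, and it contains $0$. Hence $\lambda_{g_{s_0}}=0$ at

$$s_0=\inf\{s:\lambda_{g_s}<0\}.$$

Apply Lemma 7.2 to $g_{s_0}$ with $E=U\cup\operatorname{supp}\sigma$, and fix the resulting $t$ and $\phi_+$. For $s$ near $s_0$ we still have $L_{g_s}\phi_+>0$ on $U$, where $\sigma=0$. Outside $U$ nothing depends on $s$. So $\phi_+$ is a supersolution for $(g_s,t\sigma)$, and Corollary 4.3 gives a solution. This applies to $s=s_0$ and to nearby values of $s$ with $\lambda_{g_s}<0$.

Finally, the Euclidean exterior of a nearly round, non-spherical ellipsoid has a boundary that is not totally umbilic. It has $\lambda_g>0$ by the same openness argument. Part 2 applies to it, and the conformal invariance of $\lambda$ gives the last assertion. $\square$
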